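\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{mathtools,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\der}{\mathrm d}
\newcommand{\ds}{\mathrm d^{\mathrm s}}
\newcommand{\cdistr}{\mathcal E'}
\newcommand{\distr}{\mathcal D'}
\newcommand{\G}{\mathcal G}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\left\langle #1,#2\right\rangle}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\dist}{dist}

\title[Partial data tomography on simple manifolds]{X-ray tomography of tensor fields with partial data on simple manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
On a real-analytic simple manifold, a symmetric tensor field of any order that is potential in a small open set and integrates to zero over the geodesics through that set is potential everywhere. This follows from a unique continuation theorem for the normal operator, which we prove for compactly supported distributions and also for analytic matrix weights. Both statements fail, in all dimensions and for all orders, for some smooth simple metrics arbitrarily close to the Euclidean one. They also fail on an analytic non-trapping surface with strictly convex boundary.
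\end{abstract}

\maketitle

\section{Introduction}

Let $(M,g)$ be a compact Riemannian manifold with boundary, of dimension $n\geq2$. The X-ray transform of a symmetric $m$-tensor field $f$ assigns to a maximal unit speed geodesic $\gamma$ the number
\begin{equation}
X_mf(\gamma)=\int f_{\gamma(t)}(\dot\gamma(t),\dots,\dot\gamma(t))\,\der t .
\end{equation}
It annihilates the potential fields $\ds\phi$, where $\ds$ is the symmetrized covariant derivative and $\phi$ is compactly supported in the interior. The best one can hope for is to determine $f$ modulo such fields.

The partial data problem asks whether this can be done when $X_mf$ is measured only on the geodesics through a small open set $V$, and $f$ is known in $V$ up to a potential. These measurements determine $N_mf|_V$, where $N_m=X_m^*X_m$ is the normal operator. One is thus led to a question of unique continuation: if $f$ is potential in $V$ and $N_mf$ vanishes there, must $f$ be potential?

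In Euclidean space the answer is yes. Ilmavirta and M\"onkk\"onen proved this for functions~\cite{IM20} and one-forms~\cite{IM21}, and Agrawal, Krishnan and Sahoo for all $m$~\cite{AKS}. These proofs rest on the fact that $N_0$ is a Riesz potential, which has no counterpart in variable curvature. It was asked in~\cite{IM20} on which manifolds the normal operator has the unique continuation property. Spherically symmetric metrics with the Herglotz condition were singled out there because of their role in seismology.

We show that the property holds on every real-analytic simple manifold, for every $m$. We also show that it fails for smooth simple metrics, even among spherically symmetric perturbations of the Euclidean ball, and that it can fail for analytic metrics with conjugate points. The positive result comes from a Holmgren-type theorem for integral operators with weakly singular analytic kernels.

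Section~\ref{sec:main} contains the statements and section~\ref{sec:related} compares them with earlier work. Section~\ref{sec:prelim} collects the geometric tools, and the proofs occupy section~\ref{sec:proofs}.

\subsection{Main results}\label{sec:main}

We call $(M,g)$ \emph{simple} if $\partial M$ is strictly convex and $\exp_x\colon\exp_x^{-1}(M)\to M$ is a diffeomorphism for each $x$. We call it \emph{analytic} if the interior $M^\circ$ and the metric on $M^\circ$ are real-analytic. The bundle of complex symmetric $m$-tensors is $S^m$, and $S^{-1}=0$. Distributional sections are denoted by $\distr$, and those of compact support by $\cdistr$. A field is \emph{potential} if it equals $\ds\phi$ with $\phi\in\cdistr(M^\circ;S^{m-1})$. For $m=0$ this means that it is zero.

The first theorem concerns the normal operator.

\begin{theorem}\label{thm:ucp}
Let $(M,g)$ be an analytic simple manifold, $m\geq0$, $f\in\cdistr(M^\circ;S^m)$, and let $V\subset M^\circ$ be open and nonempty. Suppose that
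\begin{equation}\label{eq:prior}
f|_V=h|_V+\ds v
\end{equation}
for some $v\in\distr(V;S^{m-1})$ and some analytic tensor field $h$ on $M^\circ$. If $N_mf$ vanishes to infinite order at a point $x_0\in V$, then $f$ is potential.
\end{theorem}

Condition~\eqref{eq:prior} makes $N_mf$ analytic in $V$ (lemma~\ref{lem:analytic}), so its derivatives at $x_0$ exist. The main case is $h=0$. If $m=1$ and $V$ is a ball, this case is the condition $\der f|_V=0$. Taking for $M$ a large Euclidean ball then gives~\cite[Theorem 1.1]{IM21}. Some assumption on $f|_V$ is needed already in the plane~\cite{Nat}.

Uniqueness for the partial data problem is a consequence.

\begin{theorem}\label{thm:partial}
Let $(M,g)$, $f$ and $V$ be as in theorem~\ref{thm:ucp}, and assume~\eqref{eq:prior}. Then $X_mf$ vanishes on the geodesics meeting $V$ if and only if $f$ is potential.
\end{theorem}

The method allows weights. Given a function $w\colon SM^\circ\to\C^{l\times k}$ on the unit sphere bundle, put
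\[
X_wf(\gamma)=\int w(\gamma(t),\dot\gamma(t))f(\gamma(t))\,\der t,\qquad N_w=X_w^*X_w .
\]
We call $w$ \emph{elliptic} if, for every $x$ and every nonzero $\xi\in T_x^*M$, the matrices $w(x,\theta)$ with $\xi(\theta)=0$ have no common nonzero null vector. Invertible weights, such as attenuations, are elliptic.

\begin{theorem}\label{thm:weight}
Let $(M,g)$ be an analytic simple manifold and $w$ an analytic elliptic weight. Let $f\in\cdistr(M^\circ;\C^k)$ agree in a nonempty open set $V$ with a function analytic on $M^\circ$. If $N_wf$ vanishes to infinite order at a point of $V$, and in particular if $X_wf$ vanishes on the geodesics meeting $V$, then $f=0$.
\end{theorem}

One would like theorems~\ref{thm:ucp} and~\ref{thm:partial} to hold on all smooth simple manifolds. They do not.

\begin{theorem}\label{thm:smooth}
Let $M$ be the closed unit ball of $\R^n$, $n\geq2$, let $0<r_0<r_1<1$ and $V=\{|x|<r_0\}$. Every $C^\infty$-neighborhood of the Euclidean metric contains a spherically symmetric simple metric $g$ with the following property. For each $m\geq0$ there is a smooth $m$-tensor field $f$, compactly supported in $\{r_1<|x|<1\}$, such that $X_mf$ vanishes on the geodesics meeting $V$ but not on all geodesics. In particular $f|_V=N_mf|_V=0$ and $f$ is not potential.

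The metric can be taken analytic in $V$, Euclidean for $|x|\geq r_1$, and in every Gevrey class of order greater than one.
\end{theorem}

After a radial change of variables these metrics are conformally Euclidean and satisfy the Herglotz condition. Next, simplicity cannot be weakened to non-trapping and convexity.

\begin{theorem}\label{thm:conjugate}
There are an analytic non-trapping metric with strictly convex boundary on the closed unit disc $M\subset\R^2$ and a disc $V$ around the origin with the following property. For $m=0$ and for $m=1$ there is a non-potential $f\in C_c^\infty(M^\circ\setminus\overline V;S^m)$ such that $X_mf$ vanishes on the geodesics meeting $V$.
\end{theorem}

\begin{remark}
We do not know whether theorem~\ref{thm:conjugate} has an analogue for $n\geq3$, or whether theorem~\ref{thm:ucp} extends to quasianalytic metrics. We make no claims about stability.
\end{remark}

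\subsection{Related results}\label{sec:related}

In the plane, uniqueness with a known subregion goes back to work on interior tomography, see~\cite{CNDK,KKW}. Besides~\cite{IM20,IM21,AKS}, there are Euclidean results for momentum ray transforms~\cite{AKS,IKS} and for Radon transforms of tensor fields~\cite{MT}. In~\cite{IM22} the assumption in $V$ is relaxed to $P(D)f|_V=0$ or $P(D)\der f|_V=0$, with $P(D)$ a nonzero constant coefficient operator. That extension follows from the case $P=1$ because $P(D)$ commutes with the normal operator. We know of no earlier version of theorem~\ref{thm:ucp} or~\ref{thm:partial} for general analytic metrics, even when $m=0$.

With full data, injectivity modulo potential fields on analytic simple manifolds is due to Stefanov and Uhlmann~\cite{SU}; see~\cite{AM} for higher orders. We do not use it. Analytic support theorems~\cite{BQ,KS,AM,MST}, surveyed in~\cite{JR}, require data on geodesics tangent to the boundary of the support. Our data need not contain any such geodesic, as one sees by taking $f$ supported in a shell around $V$.

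Our local result, lemma~\ref{lem:local}, is a statement of antilocality. Such results go back to Segal and Goodman~\cite{SG}. The closest one we know is Liess's theorem on non-integer powers of analytic elliptic differential operators~\cite{Liess}. The connection with the transmission condition is discussed in~\cite{Ish}, and the lemma is in the spirit of Kataoka's microlocal theory of boundary value problems~\cite{Kat}. Our proof is elementary and uses two known ideas. One is the branch cut argument for nonlocal operators, see~\cite{GR}. The other is the Nagumo--Ovsyannikov method of estimating in a scale of spaces of holomorphic functions, see~\cite{Nir}. The radial gauge of lemma~\ref{lem:gauge} is standard~\cite{SU,KS,AM}.

Theorem~\ref{thm:smooth} is reminiscent of Boman's smooth weight for which the planar X-ray transform is not injective~\cite{Boman}. Our example has no weight and works in every dimension, and it is built from the classical Herglotz--Wiechert inversion. Theorem~\ref{thm:conjugate} turns the cancellation of singularities at conjugate points, studied in~\cite{MSU}, into exact non-uniqueness. With full data, $X_0$ is injective on the surfaces in question~\cite{MST}.

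\section{Preliminaries}\label{sec:prelim}

Throughout this section $(M,g)$ is analytic and simple, and $w$ is an analytic weight. For background we refer to~\cite{PSU,Sha}.

\subsection{The X-ray transform and its normal operator}

Let $\G$ be the manifold of oriented geodesics that meet $M^\circ$, with the Liouville measure. Write $\gamma_{x,\theta}$ for the geodesic with initial vector $(x,\theta)$ and $\Phi_t$ for the geodesic flow. By Santal\'o's formula,
\[
X_w^*q(x)=\int_{S_xM}w(x,\theta)^*q(\gamma_{x,\theta})\,\der\theta .
\]
The operator $X_w$ preserves $C_c^\infty$ and $X_w^*$ preserves $C^\infty$. By duality $X_w$ acts on $\cdistr$ and $X_w^*$ on $\distr$. If $X_wf$ vanishes on the open set of geodesics meeting $V$, then
\begin{equation}\label{eq:datatonormal}
N_wf|_V=0,
\end{equation}
because $X_w$ maps $C_c^\infty(V)$ to test functions supported in that set.

Normal coordinates give a global analytic chart of $M^\circ$, so $S^m$ has an analytic orthonormal frame. In this frame $X_m=X_w$ with $w(x,\theta)F=F(\theta,\dots,\theta)$. The identity $X_m\ds\phi=0$ holds for $\phi\in C_c^\infty$ by the fundamental theorem of calculus, and for $\phi\in\cdistr$ by continuity.

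\begin{lemma}\label{lem:kernel}
The kernel $K$ of $N_w$ is analytic off the diagonal. In any analytic chart, and with respect to Lebesgue measure,
\begin{equation}\label{eq:polar}
K(y+s\omega,y)=s^{1-n}a(y,s,\omega),\qquad \omega\in S^{n-1},\quad s>0\text{ small},
\end{equation}
where $a$ is analytic near $s=0$. With $\hat\omega=\omega/|\omega|_g$ and a positive function $c$,
\begin{equation}\label{eq:leading}
a(y,0,\omega)=c(y,\omega)\sum_\pm w(y,\pm\hat\omega)^*w(y,\pm\hat\omega).
\end{equation}
\end{lemma}

\begin{proof}
We have
\begin{equation}\label{eq:normal}
N_wf(x)=\int_{S_xM}\int w(x,\theta)^*w(\Phi_t(x,\theta))f(\gamma_{x,\theta}(t))\,\der t\,\der\theta .
\end{equation}
Substituting $y=\exp_x(t\theta)$ separately for $t>0$ and $t<0$ gives
\[
K(x,y)=\frac{J(x,y)}{\dist(x,y)^{n-1}}\sum_\pm w(x,\pm\theta_1)^*w(y,\pm\theta_2).
\]
Here $J$ is positive and analytic, also on the diagonal, and $\theta_1,\theta_2$ are the unit vectors in the directions of $-\exp_x^{-1}y$ and $\exp_y^{-1}x$. These two vectors are analytic in $(x,y)$ and have length $\dist(x,y)$. For $x=y+s\omega$ each of them is $s$ times an analytic function of $(y,s,\omega)$ that equals $\omega$ at $s=0$. The claims follow.
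\end{proof}

\begin{lemma}\label{lem:analytic}
If $f\in\cdistr(M^\circ;\C^k)$ is analytic in an open set $U$, then so is $N_wf$. If $f\in\cdistr(M^\circ;S^m)$ is the sum of an analytic field and a field $\ds v$ in $U$, then $N_mf$ is analytic in $U$.
\end{lemma}

\begin{proof}
Let $B\Subset U$ be a small geodesic ball. By lemma~\ref{lem:kernel}, $N_w(f-1_Bf)$ is analytic in $B$. For $x\in B$ the geodesic $\gamma_{x,\theta}$ meets $B$ in one interval and crosses $\partial B$ transversally. The endpoints of the interval are therefore analytic in $(x,\theta)$, and~\eqref{eq:normal} shows that $N_w(1_Bf)$ is analytic in $B$. For the second claim, subtract $\ds(\chi v)$ from $f$, where $\chi\in C_c^\infty(U)$ equals one near a given point. This does not change $N_mf$.
\end{proof}

\subsection{Potential fields}

Fix $x_0\in M^\circ$ and let $(r,\omega)$ be polar normal coordinates at $x_0$. In these coordinates $M^\circ=\{r<\tau(\omega)\}$ with $\tau$ smooth. For $0<\lambda<1$ put
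\[
D_\lambda=\{r<\lambda\tau(\omega)\}.
\]
These domains exhaust $M^\circ$, and their boundaries are smooth and transversal to $\partial_r$.

\begin{lemma}\label{lem:gauge}
If $f\in\distr(M^\circ;S^m)$ vanishes near $x_0$, then there is $v\in\distr(M^\circ;S^{m-1})$, vanishing near $x_0$, such that the contraction of $f-\ds v$ with $\partial_r$ is zero.
\end{lemma}

\begin{proof}
Regard tensors as polynomials in the velocity $(\dot r,\dot\omega)$, so that $\ds$ is differentiation along the geodesic flow. Write $f=\sum_{j\leq m}\dot r^{m-j}f_j$ and $v=\sum_{j\leq m-1}\dot r^{m-1-j}v_j$, where $f_j$ and $v_j$ have degree $j$ in $\dot\omega$. In the geodesic equations, $\ddot r$ is a quadratic form in $\dot\omega$, and $\ddot\omega$ has no $\dot r^2$ term. Comparing the coefficients of $\dot r^{m-j}$, we must solve
\[
\partial_rv_j+A_jv_j=f_j-B_jv_{j-1}-C_jv_{j-2},\qquad 0\leq j\leq m-1 .
\]
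Here $A_j$ is a smooth endomorphism, $B_j$ and $C_j$ are differential operators, and $v_{-1}=v_{-2}=0$. We solve these equations in order, using the smooth fundamental matrix and integrating in $r$ from a region where the right side vanishes.
\end{proof}

\begin{lemma}\label{lem:killing}
If $f\in\cdistr(M^\circ;S^m)$ and $f=\ds v$ with $v\in\distr(M^\circ;S^{m-1})$, then $f$ is potential.
\end{lemma}

\begin{proof}
We may assume $m\geq1$. Let $U\subset M^\circ$ be a collar of the sphere $\partial M$ in which $f=0$. Then $\ds v=0$ in $U$. The operator $(\ds)^*\ds$ is elliptic with analytic coefficients, so $v$ is analytic in $U$. As a function on $SU$, it is constant along geodesic segments in $U$.

For $(x,\theta)\in SM^\circ$ let $u(x,\theta)$ be the value of $v$ along $\gamma_{x,\theta}$ just before this geodesic leaves $M$. Then $u$ is invariant under the flow. The exit time is continuous, so locally $u=v\circ\Phi_T$ with a fixed $T$, and $u$ is analytic. We have $u=v$ on an open set of outward pointing vectors, and hence on the connected set $SU$.

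Thus, for $x\in U$, the function $u(x,\cdot)$ is the restriction of a homogeneous polynomial of degree $m-1$. In an analytic orthonormal frame this says that certain spherical harmonic coefficients of $u(x,\cdot)$ vanish. They are analytic in $x$, so they vanish on $M^\circ$. Hence $u$ is a tensor field with $\ds u=0$, and $\phi=v-u$ is a compactly supported potential for $f$.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

We first prove a local uniqueness result and deduce theorems~\ref{thm:ucp}--\ref{thm:weight} from it. The two counterexamples come last and do not depend on it.

\subsection{Local uniqueness for analytic kernels}

Write $y=(y',y_n)\in\R^{n-1}\times\R$ and $\Pi=\{y_n\geq|y'|^2\}$. For a vector-valued distribution $f$ and a matrix function $A$ we write $\ip fA=\int A(y)f(y)\,\der y$. The maximum norm is $|\cdot|_\infty$, and $S^0$, as the sphere $S^{n-2}$ for $n=2$, carries the counting measure.

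\begin{lemma}\label{lem:local}
Let $B\subset\R^n$, $n\geq2$, be a ball around the origin, and let $K$ be an analytic $k\times k$ matrix function on $\{(x,y)\in B\times B:x\neq y\}$. Assume that~\eqref{eq:polar} holds for small $y$, with $a$ analytic near $\{0\}\times\{0\}\times S^{n-1}$, and that
\[
\sigma(y)=\int_{S^{n-2}}a(y,0,(\theta,0))\,\der\theta
\]
is invertible at $y=0$. Let $f\in\cdistr(B;\C^k)$ be supported in $\Pi$, and put $u(x)=\ip f{K(x,\cdot)}$ for $x\in B\setminus\Pi$. If there is a ball $B'\subset B$ around the origin such that $u|_{B'\setminus\Pi}$ extends analytically to $B'$, then $f=0$ near the origin.
\end{lemma}

The idea is to integrate $u$ over horizontal discs below $\Pi$. As a function of the height, the result has a logarithmic branch cut. The hypothesis forces the jump across the cut to vanish, and this is a Volterra equation for $f$.

\begin{proof}
Cutting $f$ off near the origin changes $u$ by a function that is analytic near the origin. After shrinking $B$ and $B'$ we may therefore assume that $\sigma$ is defined and invertible on $B$. Replacing $f$ by $\sigma f$ and $K(x,y)$ by $K(x,y)\sigma(y)^{-1}$, we arrange that $\sigma=I$.

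\smallskip
\emph{Step 1: the logarithmic term.} For a scalar polynomial $p$ in $n-1$ variables put
\[
H_p(y,s,\tau)=(1+\tau^2)^{\frac{1-n}2}\int_{S^{n-2}}p(y'+s\theta)\,a\Big(y,s\sqrt{1+\tau^2},\frac{(\theta,\tau)}{\sqrt{1+\tau^2}}\Big)\der\theta .
\]
There are $\kappa\in(0,1]$ and $C$, independent of $p$, such that $H_p$ is holomorphic near the complex polydisc $\{|y|_\infty,|s|,|\tau|\leq2\kappa\}$ and satisfies there
\begin{equation}\label{eq:Hbound}
|H_p(y,s,\tau)|\leq C\sup_{|\eta|_\infty\leq|s|}|p(y'+\eta)|,\qquad\eta\in\C^{n-1}.
\end{equation}
Choose $\eps\in(0,\kappa]$ so small that $\{|x|\leq3\eps\}\subset B'$ and~\eqref{eq:polar} holds for $|y|,s\leq3\eps$. For small real $y$ and small $t<0$ define
\[
K_p(t,y)=\int_{|x'|<2\eps}p(x')K((x',y_n+t),y)\,\der x'.
\]
We claim that there is $\delta_0\in(0,1)$, independent of $p$, such that
\begin{equation}\label{eq:log}
K_p(t,y)=c_p(t,y)-b_p(t,y)\log(-t),
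\end{equation}
where $b_p$ and $c_p$ are holomorphic for $|t|,|y|_\infty<\delta_0$ and
\begin{equation}\label{eq:b}
b_p(0,y)=p(y')I,\qquad |b_p(t,y)|\leq C\sup_{|\eta|_\infty\leq|t|/\kappa}|p(y'+\eta)| .
\end{equation}

To see this, write $x'=y'+s\theta$ with $\theta\in S^{n-2}$ and split the integral into three parts. In the part $s\geq\eps$, the variable $s$ runs up to a limit that is analytic in $(y',\theta)$, and $K$ is evaluated away from the diagonal. In the part $s\leq|t|/\kappa$ we substitute $x'=y'-t\zeta$ and obtain, with $\langle\zeta\rangle=(1+|\zeta|^2)^{1/2}$,
\[
\int_{|\zeta|\leq1/\kappa}p(y'-t\zeta)\langle\zeta\rangle^{1-n}a\Big(y,-t\langle\zeta\rangle,\frac{(\zeta,-1)}{\langle\zeta\rangle}\Big)\der\zeta .
\]
Both parts extend holomorphically to a neighborhood of $(t,y)=0$ that does not depend on $p$. For the remaining part, expand $H_p=\sum H_{ij}(y)s^i\tau^j$, where $|H_{ij}|\leq C_p(2\kappa)^{-i-j}$. This part equals
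\begin{align*}
\int_{-t/\kappa}^{\eps}H_p(y,s,t/s)\frac{\der s}s
={}&\sum_{i\neq j}H_{ij}(y)\frac{\eps^{i-j}t^j-(-\kappa)^{j-i}t^i}{i-j}\\
&+\big(\log(\kappa\eps)-\log(-t)\big)\sum_jH_{jj}(y)t^j .
\end{align*}
For complex $|t|<\kappa\eps$ the terms of both series are $O(2^{-i-j})$. This proves~\eqref{eq:log} with
\[
b_p(t,y)=\sum_jH_{jj}(y)t^j=\frac1{2\pi\mathrm i}\oint_{|s|=|t|/\kappa}H_p(y,s,t/s)\frac{\der s}s ,
\]
the integral formula being valid for $t\neq0$. Now~\eqref{eq:b} follows from $\sigma=I$ and~\eqref{eq:Hbound}.

\smallskip
\emph{Step 2: the jump.} Put $\rho_0=\delta_0/4$ and $\delta_1=\rho_0^2/16$. Multiply $f$ by a smooth function of $y_n$ that is one for $y_n\leq\delta_1$ and zero for $y_n\geq2\delta_1$. This changes $u$ by a function analytic in $B\cap\{x_n<\delta_1\}$. So now $f$ is supported in $\Pi\cap\{|y|_\infty<\rho_0/2\}$, and $u$ still extends analytically from $x_n<0$ to a neighborhood of the disc $\{|x'|\leq2\eps,\ x_n=0\}$. Hence there is $\delta\in(0,\delta_1)$, independent of $p$, such that
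\[
z\mapsto\int_{|x'|<2\eps}p(x')u(x',z)\,\der x'=\ip f{K_p(z-y_n,y)}
\]
extends holomorphically from $-\delta<z<0$ to the disc $|z|<\delta$. By~\eqref{eq:log} the same is true of
\[
G_p(z)=\ip f{b_p(z-y_n,y)\log(y_n-z)} .
\]
With the principal branch of the logarithm, this formula defines a holomorphic function in the disc slit along $[0,\delta)$. It agrees there with the extension, so its boundary values from above and below coincide.

For $\psi\in C_c^\infty((-\delta,\delta))$ and small real $\nu\neq0$,
\[
\int\psi(z)G_p(z+\mathrm i\nu)\,\der z=\ip f{\int\psi(y_n+t)\,b_p(t+\mathrm i\nu,y)\log(-t-\mathrm i\nu)\,\der t}.
\]
The inner integral converges in $C^\infty$, as a function of $y$, when $\nu\to0^\pm$. The two limits of the logarithm agree for $t<0$ and differ by $2\pi\mathrm i$ for $t>0$. Therefore
\begin{equation}\label{eq:volterra}
\ip f{\int_0^\infty\psi(y_n+t)\,b_p(t,y)\,\der t}=0 .
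\end{equation}
Since $f$ is supported in $y_n\geq0$, this holds for all smooth $\psi$ supported in $(-\infty,\delta)$.

\smallskip
\emph{Step 3: regularization.} Let $F$ be the primitive of $f$ in $y_n$ that is supported in $\Pi$. Insert $f=\partial_{y_n}F$ in~\eqref{eq:volterra} and integrate by parts, first in $y_n$ and then in $t$. We find that~\eqref{eq:volterra} holds with $f$, $\psi$ and $b_p$ replaced by $F$, $\psi'$ and
\[
\tilde b_p(t,y)=b_p(t,y)-\int_0^t\partial_{y_n}b_p(t',y)\,\der t' .
\]
Every smooth function supported in $(-\infty,\delta)$ is the derivative of another such function. By Cauchy's estimate in $y_n$, the function $\tilde b_p$ again satisfies~\eqref{eq:b}, with a larger $C$ and for $y_n$ in a slightly smaller disc.

Repeat this $\ell$ times, where $\ell-2$ is at least the order of $f$. Call the resulting kernel $b_p$ again; we may assume that~\eqref{eq:b} holds for $|y_n|<\delta_0/2$. The $\ell$-th primitive of $f$ is the continuous family of distributions in $y'$ given by
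\[
\ip{F_s}\varphi=\ip f{\varphi(y')\frac{(s-y_n)_+^{\ell-1}}{(\ell-1)!}} .
\]
They vanish for $s\leq0$, and for $s<\delta$ they are supported in $|y'|\leq\rho_0/2$ and bounded in $(C^{\ell-2})'$. Equation~\eqref{eq:volterra} now says that $\int_0^z\ip{F_s}{b_p(z-s,\cdot,s)}\der s=0$ for $0\leq z<\delta$. Differentiating in $z$ gives
\begin{equation}\label{eq:second}
\ip{F_z}p=-\int_0^z\ip{F_s}{\partial_tb_p(z-s,\cdot,s)}\der s .
\end{equation}

\smallskip
\emph{Step 4: uniqueness.} Let $\|\cdot\|_\rho$ be the supremum norm on the closed polydisc of radius $\rho$ in $\C^{n-1}$. For $0\leq z<\delta$ and $\rho_0\leq\rho\leq2\rho_0$ put
\[
\mu(z,\rho)=\sup\{|\ip{F_z}p|: p\text{ a polynomial},\ \|p\|_\rho\leq1\}.
\]
This is a bounded function by Cauchy's estimates. Taylor approximation shows that $|\ip{F_z}A|\leq C\mu(z,\rho)\|A\|_\rho$ for every matrix function $A$ holomorphic near that polydisc.

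Let $\rho_0\leq\rho'<\rho\leq2\rho_0$. By~\eqref{eq:b}, $\|b_p(t,\cdot,s)\|_{\rho'}\leq C\|p\|_\rho$ for complex $|t|\leq\kappa(\rho-\rho')$. Cauchy's estimate in $t$ then gives
\begin{equation}\label{eq:loss}
|\ip{F_s}{\partial_tb_p(t,\cdot,s)}|\leq C_1\frac{\mu(s,\rho')}{\rho-\rho'}\|p\|_\rho\quad\text{for }0\leq t\leq\tfrac\kappa2(\rho-\rho'),
\end{equation}
with $C_1$ independent of $p,s,t,\rho,\rho'$. Fix $L>\max(4/\kappa,4C_1)$ and let
\[
S=\sup(\rho-\rho_0-Lz)\,\mu(z,\rho)<\infty,
\]
the supremum being over $0\leq z<\delta$ and $\rho_0+Lz<\rho\leq2\rho_0$. Take such a pair $(z,\rho)$. For $0\leq s\leq z$ put $d_s=\rho-\rho_0-Ls$ and $\rho'=\rho-d_s/2$. Then $\rho'-\rho_0-Ls=d_s/2$, so $\mu(s,\rho')\leq2S/d_s$. Moreover $z-s\leq d_s/L\leq\kappa(\rho-\rho')/2$. Thus~\eqref{eq:second} and~\eqref{eq:loss} yield
\[
\mu(z,\rho)\leq4C_1S\int_0^z\frac{\der s}{d_s^2}\leq\frac{4C_1S}{L\,d_z} .
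\]
Hence $S\leq4C_1S/L$, and so $S=0$. For $z<\min(\delta,\rho_0/L)$ the compactly supported distribution $F_z$ therefore annihilates all polynomials and is zero. Differentiating $\ell$ times, we get $f=0$ near the origin.
\end{proof}

\subsection{Proofs of the uniqueness theorems}

The next lemma propagates local vanishing along the domains $D_\lambda$. We call an analytic subbundle $E$ of $(M^\circ\setminus\{x_0\})\times\C^k$ \emph{admissible} if the following holds. Whenever $F\in E_x$ and $\xi\in T_x^*M$ satisfy $\xi(\partial_r)\neq0$ and $w(x,\theta)F=0$ for all unit vectors $\theta\in\ker\xi$, we have $F=0$.

\begin{lemma}\label{lem:global}
Let $(M,g)$ be analytic and simple, $w$ an analytic weight, $E$ admissible and $0<\lambda<1$. Suppose that $f\in\cdistr(M^\circ;\C^k)$ vanishes near $x_0$ and is a section of $E$ in $D_\lambda\setminus\{x_0\}$. If $N_wf$ agrees near $x_0$ with a function $H$ analytic in $D_\lambda$, then $f=0$ in $D_\lambda$.
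\end{lemma}

\begin{proof}
Let $\lambda'\leq\lambda$ be maximal with $f=0$ in $D_{\lambda'}$, and suppose that $\lambda'<\lambda$. Then there is a point $x_1\in\partial D_{\lambda'}\cap\spt(f)$. The function $N_wf$ is analytic in the connected set $D_{\lambda'}$, so it equals $H$ there.

Choose analytic coordinates centered at $x_1$ in which $\partial D_{\lambda'}$ is tangent to $\{y_n=0\}$ and, locally, the complement of $D_{\lambda'}$ lies in $\{y_n\geq-C|y'|^2\}$. After replacing $y_n$ by $y_n+(C+1)|y'|^2$, it lies in $\Pi$. By transversality, $\der y_n(\partial_r)\neq0$ at $x_1$.

Let the columns of a matrix $e(y)$ be an analytic frame of $E$ near $x_1$. Let $\chi$ be a cutoff with small support that equals one near $x_1$, and write $\chi f=e\tilde f$. We apply lemma~\ref{lem:local} to $\tilde f$ and the kernel $e(x)^*K(x,y)e(y)$. By~\eqref{eq:leading} and admissibility, the matrix $\sigma(0)$ is positive definite. Near $x_1$ and outside $\Pi$ we have
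\[
u=e^*N_w(\chi f)=e^*\big(H-N_w((1-\chi)f)\big),
\]
and the right side is analytic near $x_1$. So $f=0$ near $x_1$, a contradiction.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:ucp}]
Subtracting from $f$ the field $\ds(\chi_0v)$, where $\chi_0\in C_c^\infty(V)$ equals one near $x_0$, we may assume that $f=h$ near $x_0$. By lemma~\ref{lem:analytic}, $N_mf$ is analytic near $x_0$, and so it vanishes near $x_0$.

Let $E$ consist of the symmetric tensors whose contraction with $\partial_r$ is zero. This bundle is admissible. Indeed, if $\xi(\partial_r)\neq0$, then every vector has the form $\theta+c\partial_r$ with $\theta\in\ker\xi$, and the polynomial defined by $F\in E_x$ takes the same value at $\theta+c\partial_r$ as at $\theta$.

Lemma~\ref{lem:gauge} gives a field $v_1$, vanishing near $x_0$, such that $f-h-\ds v_1$ is a section of $E$. Fix $\lambda<1$ and $\chi\in C_c^\infty(M^\circ)$ with $\chi=1$ in $D_\lambda$, and put
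\[
f_1=f-\chi h-\ds(\chi v_1).
\]
Near $x_0$ we have $f_1=0$ and $N_mf_1=-N_m(\chi h)$. The last field is analytic in $D_\lambda$ by lemma~\ref{lem:analytic}. Lemma~\ref{lem:global} therefore gives $f_1=0$ in $D_\lambda$. As $\lambda$ was arbitrary,
\begin{equation}\label{eq:everywhere}
f=h+\ds v_1\quad\text{in }M^\circ .
\end{equation}

By~\eqref{eq:everywhere} and lemma~\ref{lem:analytic}, $N_mf$ is analytic in all of $M^\circ$, so it vanishes identically. We may now repeat the argument with $h=0$ and with $x_0$ replaced by a point outside $\spt(f)$. This gives $f=\ds v_2$ in $M^\circ$, and lemma~\ref{lem:killing} shows that $f$ is potential.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:partial}]
Potential fields lie in the kernel of $X_m$. The converse follows from~\eqref{eq:datatonormal} and theorem~\ref{thm:ucp}.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:weight}]
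Let $h$ be the analytic function that agrees with $f$ in $V$. By lemma~\ref{lem:analytic}, $N_wf$ vanishes near a point $x_0\in V$. Ellipticity makes the whole trivial bundle admissible. Applying lemma~\ref{lem:global} to $f-\chi h$ as above, we get $f=h$ in $M^\circ$. An analytic function with compact support in $M^\circ$ is zero.
\end{proof}

\subsection{A smooth counterexample}

We first choose a field whose Euclidean integrals over the lines through $V$ are very small. We then bend these lines near the center by exactly the angle that makes the integrals zero.

\begin{proof}[Proof of theorem~\ref{thm:smooth}]
\emph{The profile.} For $\varphi\in C_c^\infty((r_1,1))$ define
\[
\Lambda\varphi(u)=\int\frac{\varphi(r)}{\sqrt{r^2-u}}\,\der r,\qquad u\in U=\{u\in\C:|u|\leq r_1^2\}.
\]
We claim that $\sup_U|\Lambda\varphi|$ can be made arbitrarily small subject to $\int\varphi=1$. Otherwise $|\int\varphi|\leq C\sup_U|\Lambda\varphi|$ for all complex $\varphi$. The Hahn--Banach theorem then gives a complex measure $\mu$ on $U$ such that
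\[
1=\int_U(r^2-u)^{-1/2}\,\der\mu(u)\qquad\text{for }r_1<r<1 .
\]
The right side is analytic for $r>r_1$ and tends to zero as $r\to\infty$, which is impossible. This proves the claim. Taking the real part, we may assume that $\varphi$ is real.

\smallskip
\emph{The metric.} Fix a real smooth function $\chi$ on $[0,\infty)$ that equals one on $[0,r_0^2]$, is supported in $[0,r_1^2)$, and lies in every Gevrey class of order greater than one. Put
\[
\eta(u)=\chi(u)\frac{\arctan\big(\sqrt u\,\Lambda\varphi(u)\big)}{\sqrt u}.
\]
When $\Lambda\varphi$ is small, the quotient is holomorphic and small in the interior of $U$. So $\eta$ is as small in $C^\infty$ as we wish.

The Abel operator $A\psi(u)=\int_0^\infty\psi(u+s)s^{-1/2}\,\der s$ satisfies $A^2\psi(u)=\pi\int_u^\infty\psi$. Hence $Q=-\frac2\pi A\eta'$ solves $AQ=2\eta$. It vanishes for $u\geq r_1^2$ and obeys $\sup|Q^{(j)}|\leq C\sup|\eta^{(j+1)}|$ for all $j$. It is analytic on $[0,r_0^2)$ because $\eta$ is. With $r=|x|$ and $Q=Q(r^2)$ define
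\[
g=(1+r^2Q)^2\,\der r^2+r^2g_{S^{n-1}}=|\der x|^2+(2Q+r^2Q^2)(x\cdot\der x)^2 .
\]
This metric has the stated regularity and is as close to the Euclidean metric as we wish. Simplicity is an open condition~\cite{SU,PSU}, so we may assume that $g$ is simple.

\smallskip
\emph{The geodesics.} Consider a geodesic that misses the origin. It lies in a plane through the origin and has the form $x=r(e\cos\vartheta+e'\sin\vartheta)$, where $e,e'$ are orthonormal and $\vartheta=0$ at the point closest to the origin. With $p=r^2\dot\vartheta>0$ constant, the unit speed condition is $(1+r^2Q)^2\dot r^2=1-p^2/r^2$. So the least value of $r$ is $p$, and the geodesic meets $V$ exactly when $p<r_0$.

For $r\geq\max(p,r_1)$, the two halves of the geodesic are $\vartheta=\pm\alpha(p,r)$, where
\[
\alpha(p,r)=\int_p^r\frac{p\,(1+s^2Q(s^2))}{s\sqrt{s^2-p^2}}\,\der s=\arccos\frac pr+\beta(p)
\]
and $\beta(p)=\frac p2AQ(p^2)=p\,\eta(p^2)$. In this region $|\der t|=r(r^2-p^2)^{-1/2}|\der r|$.

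\smallskip
\emph{The fields.} Put
\[
f_0=\varphi(r)\frac{x_1}r,\qquad f_1=r^2\varphi(r)\,\der\Big(\frac{x_1}r\Big).
\]
Let $e_1,e_1'$ be the first components of $e,e'$. Along the geodesic,
\[
f_0=\varphi(r)(e_1\cos\vartheta+e_1'\sin\vartheta),\qquad f_1(\dot\gamma)=p\,\varphi(r)(e_1'\cos\vartheta-e_1\sin\vartheta).
\]
The sine terms cancel between the two halves. Therefore $X_0f_0=2e_1J(p)$ and $X_1f_1=2pe_1'J(p)$, where
\[
J(p)=\int_p^1\varphi(r)\cos\alpha(p,r)\frac{r\,\der r}{\sqrt{r^2-p^2}} .
\]
For $p<r_0$ the addition formula and $\int\varphi=1$ give
\[
J(p)=p\,\Lambda\varphi(p^2)\cos\beta(p)-\sin\beta(p)=0,
\]
because $\beta(p)=\arctan(p\,\Lambda\varphi(p^2))$ there. Geodesics through the origin are covered by continuity.

For $p>r_1$ we have $\beta=0$, and $J(p)=\frac p2A\psi(p^2)$ with $\psi(u)=\varphi(\sqrt u)/\sqrt u$. By the formula for $A^2$, this does not vanish for all $p\in(r_1,1)$. The theorem is thus proved for $m=0$ and $m=1$. For larger $m$, take the symmetric product of $f_0$ or $f_1$ with a power of $g$, which does not change the transform.
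\end{proof}

\subsection{A counterexample with conjugate points}

\begin{proof}[Proof of theorem~\ref{thm:conjugate}]
\emph{The metric.} We construct a metric for which every geodesic through the origin contains an interior point conjugate to the origin.

Choose $0\leq A\in C_c^\infty((0,1))$ so large that the solution of $(r^2j')'+Aj=0$ with $j=1$ near $r=0$ has a first zero $r_*<1$. On $[0,r_*]$ we have $0\leq j\leq1$, and $j$ changes sign at $r_*$. Let $\Theta$ be smooth and $2\pi$-periodic with $\Theta(y)=-y^2/2$ for $|y|\leq2$. For a large odd integer $\nu$ put, in polar coordinates $(r,\vartheta)$,
\[
g=e^{2\lambda}|\der x|^2,\qquad\lambda=\eps A(r)\Theta(\nu\vartheta),\qquad\eps=\nu^{-2}.
\]
Then $\|\lambda\|_{C^1}=O(1/\nu)$. So geodesics are nearly straight embedded curves, and $|x|^2$ is strictly convex along them. In particular the metric is non-trapping and the boundary is strictly convex.

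A geodesic from the origin is a graph $\vartheta=y(r)/\nu$, where $y$ equals a constant $y_0$ near $r=0$ and
\[
\bigg(\frac{e^{\eps A\Theta(y)}r^2y'}{\sqrt{1+\eps r^2y'^2}}\bigg)'=A\,\Theta'(y)\,e^{\eps A\Theta(y)}\sqrt{1+\eps r^2y'^2}.
\]
For $\eps=0$ and $|y_0|<2$ the solution is $y=y_0j$ until slightly after $r_*$. The solution depends smoothly on $(\eps,y_0)$. So for large $\nu$ and all $|y_0|\leq\pi/2$, the derivative $\partial y/\partial y_0$ changes sign in $r<1$, which gives a conjugate point.

Since $\nu$ is odd, opposite directions correspond to values of $y_0$ that differ by $\pi$ modulo $2\pi$. One half of each geodesic through the origin therefore has $|y_0|\leq\pi/2$ modulo $2\pi$. Fix $\nu$. By compactness, all these properties survive when $\lambda$ is replaced by a polynomial that is close to it in $C^2$. We do so, and $g$ becomes analytic.

\smallskip
\emph{An elliptic operator on the space of geodesics.} Let $\G_0$ be the surface of unoriented geodesics meeting $M^\circ$, and let $\Gamma\subset\G_0$ be the compact set of those through the origin. For $m\in\{0,1\}$, the functions on $\G$ with parity $(-1)^m$ under reversal are the sections of a line bundle on $\G_0$. For $0\leq\psi\in C_c^\infty(M^\circ\setminus\{0\})$ let $P=X_m\psi X_m^*$ act on these sections. By Santal\'o's formula its kernel on $\G\times\G$ is
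\[
\sum_{x\in\gamma\cap\gamma'}\psi(x)\frac{\cos^m\alpha_x}{|\sin\alpha_x|},
\]
where $\alpha_x$ is the angle of intersection at $x$. Distinct unoriented geodesics intersect transversally, so the kernel is smooth off the diagonal of $\G_0\times\G_0$.

Near the diagonal write $\gamma'=\gamma+s\omega$ in a chart, with $\omega\in S^1$. In Fermi coordinates along $\gamma$, the geodesic $\gamma'$ is the graph of $sJ_\omega+O(s^2)$, where $J_\omega$ is the nonzero normal Jacobi field determined by $\omega$. Its zeros are simple. By the implicit function theorem the kernel is $s^{-1}a(\gamma,s,\omega)$ with $a$ smooth up to $s=0$, and $a(\gamma,0,\omega)$ is a positive multiple of
\begin{equation}\label{eq:symbol}
\sum_{J_\omega(t)=0}\frac{\psi(\gamma(t))}{|J_\omega'(t)|}.
\end{equation}
This is even in $\omega$. Hence $P$ is a classical pseudodifferential operator of order $-1$, and its principal symbol at a covector $\zeta$ is a positive multiple of~\eqref{eq:symbol} with $\zeta(\omega)=0$.

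Let $\gamma\in\Gamma$, with $\gamma(0)=0$ and $\gamma(t_1)$ conjugate to the origin, $t_1>0$. By Sturm's separation theorem, every $J_\omega$ has a zero in $(0,t_1]$, that is, at a point of $M^\circ\setminus\{0\}$. Simple zeros are stable and the pairs $(\gamma,\omega)$ over $\Gamma$ form a compact set. We can therefore choose $\psi$ so that $P$ is elliptic in a neighborhood $W$ of $\Gamma$.

\smallskip
\emph{The field.} Let $V$ be a disc around the origin with $\overline V\cap\spt(\psi)=\emptyset$, so small that the geodesics meeting it form a set $\G_V\Subset W$. Take a properly supported parametrix $Q$ on $W$, so that $PQ=I-R$ in $W$ with $R$ smoothing. Take $\chi\in C_c^\infty(W)$ equal to one on $\G_V$.

By the Fredholm alternative, the equation $(I-\chi R\chi)q_0=\chi F$ has a solution $q_0$ for all smooth $F$ in a subspace of finite codimension, and $q_0$ is smooth. Then $q=Q\chi q_0$ is smooth and compactly supported, and $Pq=F$ on $\G_V$.

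Let $O\subset M^\circ$ be a nonempty open set disjoint from $\overline V\cup\spt(\psi)$. For $f_0$ in a subspace of finite codimension in $C_c^\infty(O;S^m)$ we can thus solve $Pq=X_mf_0$ on $\G_V$. This subspace contains an element with $f_0\neq0$ if $m=0$, and one with $\der f_0\neq0$ if $m=1$. The field
\[
f=f_0-\psi X_m^*q
\]
is supported away from $\overline V$ and satisfies $X_mf=0$ on $\G_V$. It equals $f_0$ in $O$, so it is not potential.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AM} A.~Abhishek and R.~K. Mishra. Support theorems and an injectivity result for integral moments of a symmetric $m$-tensor field. \emph{J. Fourier Anal. Appl.}, 25, 2019. arXiv:1704.02010.

\bibitem{AKS} D.~Agrawal, V.~P. Krishnan, and S.~K. Sahoo. Unique continuation results for certain generalized ray transforms of symmetric tensor fields. \emph{J. Geom. Anal.}, 32, 2022. arXiv:2203.01809.

\bibitem{Boman} J.~Boman. An example of non-uniqueness for a generalized Radon transform. \emph{J. Anal. Math.}, 61:395--401, 1993.

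\bibitem{BQ} J.~Boman and E.~T. Quinto. Support theorems for real-analytic Radon transforms. \emph{Duke Math. J.}, 55:943--948, 1987.

\bibitem{CNDK} M.~Courdurier, F.~Noo, M.~Defrise, and H.~Kudo. Solving the interior problem of computed tomography using a priori knowledge. \emph{Inverse Problems}, 24:065001, 2008.

\bibitem{GR} M.~\'A. Garc\'ia-Ferrero and A.~R\"uland. On two methods for quantitative unique continuation results for some nonlocal operators. \emph{Comm. Partial Differential Equations}, 45, 2020.

\bibitem{IKS} J.~Ilmavirta, P.-Z. Kow, and S.~K. Sahoo. Unique continuation for the momentum ray transform. \emph{J. Fourier Anal. Appl.}, 31, 2025.

\bibitem{IM20} J.~Ilmavirta and K.~M\"onkk\"onen. Unique continuation of the normal operator of the X-ray transform and applications in geophysics. \emph{Inverse Problems}, 36:045014, 2020. arXiv:1909.05585.

\bibitem{IM21} J.~Ilmavirta and K.~M\"onkk\"onen. X-ray tomography of one-forms with partial data. \emph{SIAM J. Math. Anal.}, 53, 2021. arXiv:2006.05790.

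\bibitem{IM22} J.~Ilmavirta and K.~M\"onkk\"onen. Partial data problems and unique continuation in scalar and vector field tomography. \emph{J. Fourier Anal. Appl.}, 28, 2022. arXiv:2103.14385.

\bibitem{Ish} Y.~Ishikawa. Remarks on transmission, antitransmission and antilocal properties for sums of stable generators. \emph{Tsukuba J. Math.}, 12:477--487, 1988.

\bibitem{JR} S.~R. Jathar and J.~Railo. Double fibration transforms: geometry and microlocal analysis. arXiv:2611.01760, 2026.

\bibitem{Kat} K.~Kataoka. Micro-local theory of boundary value problems I. \emph{J. Fac. Sci. Univ. Tokyo Sect. IA Math.}, 27, 1980.

\bibitem{KKW} E.~Katsevich, A.~Katsevich, and G.~Wang. Stability of the interior problem with polynomial attenuation in the region of interest. \emph{Inverse Problems}, 28:065022, 2012.

\bibitem{KS} V.~P. Krishnan and P.~Stefanov. A support theorem for the geodesic ray transform of symmetric tensor fields. \emph{Inverse Probl. Imaging}, 3:453--464, 2009.

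\bibitem{Liess} O.~Liess. Antilocality of complex powers of elliptic differential operators with analytic coefficients. \emph{Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4)}, 9:1--26, 1982.

\bibitem{MST} M.~Mazzucchelli, M.~Salo, and L.~Tzou. A general support theorem for analytic double fibration transforms. arXiv:2306.05906, 2023.

\bibitem{MT} R.~K. Mishra and C.~Thakkar. Radon transform over tensor fields: injectivity, range, and unique continuation principle. arXiv:2603.27638, 2026.

\bibitem{MSU} F.~Monard, P.~Stefanov, and G.~Uhlmann. The geodesic ray transform on Riemannian surfaces with conjugate points. \emph{Comm. Math. Phys.}, 337:1491--1513, 2015.

\bibitem{Nat} F.~Natterer. \emph{The Mathematics of Computerized Tomography}. SIAM, 2001.

\bibitem{Nir} L.~Nirenberg. An abstract form of the nonlinear Cauchy--Kowalewski theorem. \emph{J. Differential Geom.}, 6:561--576, 1972.

\bibitem{PSU} G.~P. Paternain, M.~Salo, and G.~Uhlmann. \emph{Geometric Inverse Problems, with Emphasis on Two Dimensions}. Cambridge University Press, 2023.

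\bibitem{SG} I.~E. Segal and R.~W. Goodman. Anti-locality of certain Lorentz-invariant operators. \emph{J. Math. Mech.}, 14:629--638, 1965.

\bibitem{Sha} V.~A. Sharafutdinov. \emph{Integral Geometry of Tensor Fields}. VSP, 1994.

\bibitem{SU} P.~Stefanov and G.~Uhlmann. Boundary rigidity and stability for generic simple metrics. \emph{J. Amer. Math. Soc.}, 18:975--1003, 2005.

\end{thebibliography}

\end{document}
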